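\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\trf}{trf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Pseudofree dihedral actions on spheres]{Pseudofree dihedral actions on spheres and the order of $2$ modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the dihedral group of order $2p$, $p$ an odd prime, has an orientation-preserving, locally linear, pseudofree action on $S^{2k}$, $k>1$, if and only if $k$ is odd and $2$ has odd order modulo $p$. Necessity follows from a short calculation with mod $2$ traces. Sufficiency shows that the published theorem excluding all such actions is false as stated. The smallest counterexample is a smooth action of the dihedral group of order $14$ on $S^6$.
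\end{abstract}

\maketitle

\section{Introduction}

Fix an odd prime $p$, and let $G=D_p$ be the dihedral group generated by a rotation $a$ of order $p$ and a reflection $b$. Put $H=\la a\ra$ and $K=\la b\ra$. By a theorem of Milnor \cite{milnor}, $G$ has no free action on a sphere. It does have a \emph{pseudofree} action on $S^2$, meaning that the points with non-trivial isotropy are isolated. Kulkarni \cite{kulkarni} asked whether there are such actions on $S^{2k}$ for $k>1$. For locally linear actions preserving the orientation, Edmonds \cite{edmonds} ruled out even $k$, and Hambleton \cite[Theorem A]{hambleton} stated that no $p$ and no $k>1$ can occur. Hambleton's argument for odd $k$ rests on the bounded surgery calculation in \cite[Theorem 7.11]{hp}.

Our aim was a simpler proof of that statement. It cannot be proved at full strength, because it fails for some primes. We give a simple proof in every case where it is true, and a counterexample in every other case.

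\begin{thma}
Let $k>1$. If $D_p$ acts pseudofreely and locally linearly on $S^{2k}$, preserving the orientation, then $k$ is odd and $2$ has odd order modulo $p$.
\end{thma}

\begin{thmb}
If $k\geq 3$ is odd and $2$ has odd order modulo $p$, then $D_p$ acts pseudofreely and locally linearly on $S^{2k}$, preserving the orientation. For $k=3$ the action can be chosen to be smooth.
\end{thmb}

The order of $2$ is even when $p\equiv 3,5 \pmod 8$, and odd when $p\equiv 7\pmod 8$. The proof of Theorem A, in Section \ref{sec:hyper}, uses no surgery theory. We cut the sphere into two halves interchanged by $b$, and compute a mod $2$ trace on their common boundary in two ways. Theorem B is proved in Sections \ref{sec:forms} and \ref{sec:construction}, by ordinary surgery on the free part of an action.

\begin{remark}
Theorem B contradicts \cite[Theorem A]{hambleton}. Granting the reduction made in that paper, it also contradicts the necessity half of \cite[Theorem 7.11]{hp} for these primes. We have not traced the discrepancy to a particular step of \cite{hp}. Nothing below depends on either paper.
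\end{remark}

\begin{remark}
Lemma \ref{lem:edmonds} and its proof are essentially those of Edmonds. Lemma \ref{lem:trace} is a known extension of Milnor's theorem, due to Montgomery and Yang and generalized by Nakaoka \cite[Theorem 1]{nakaoka}, and is closely related to Lee's semicharacteristic \cite{lee}. We include a proof, based on Milnor's idea of comparing the graphs of two involutions. Invariant hypersurfaces, and the quadratic function in Lemma \ref{lem:arf}, come from Browder and Livesay \cite{bl}. Lemma \ref{lem:bord} is a framed version of the construction in \cite[Theorem 1.3]{edmonds}, and Section \ref{sec:forms} follows the local-to-global method of Wall \cite{wall6}. A similar dependence on the order of the group modulo $8$ occurs for the Arf invariants of odd order coverings studied by Brumfiel and Milgram \cite{bm}.
\end{remark}

\section{The separating hypersurface}\label{sec:hyper}

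In this section $G$ acts on $X=S^{2k}$ as in Theorem A, and coefficients are in $\bF_2$ unless shown. The sets $X^H$ and $X^K$ are finite, and non-empty by the Lefschetz theorem, so each has two points by Smith theory. No point is fixed by $G$: in a linear chart at such a point, $b$ and $ab$ would both act as $-1$, and $a$ would act trivially. Hence $b$ interchanges the two points of $X^H$.

\begin{lemma}[Edmonds \cite{edmonds}]\label{lem:edmonds}
The integer $k$ is odd.
\end{lemma}

\begin{proof}
Delete a $G$-invariant pair of open disks around $X^H$, and divide by $H$. The result is a compact oriented manifold over $BH$ bounded by two lens spaces. They represent generators of $H_{2k-1}(H;\bZ)=\bZ/p$ whose sum is zero. Since $b$ interchanges them, preserves the orientation and inverts $H$, one generator is $(-1)^k$ times the other.
\end{proof}

For a self-map $f$ of a compact manifold $Z$, put
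$$\tau(f,Z)=\sum_{i<k}\trace\big(f_*\colon H_i(Z)\to H_i(Z)\big)\in\bF_2 .$$
Every matrix $T$ over $\bF_2$ satisfies $\trace T^2=(\trace T)^2=\trace T$. Therefore
\begin{equation}\label{eq:frob}
\tau(f^2,Z)=\tau(f,Z).
\end{equation}

\begin{lemma}\label{lem:trace}
If $G$ acts freely on a closed topological manifold $N$ of dimension $m=2k-1$, then $\tau(a,N)=0$.
\end{lemma}

\begin{proof}
Let $\pi=\la\sigma\ra$ act on $N^2$ by interchanging the factors, and write $H^*(\pi)=\bF_2[w]$. By Steenrod's calculation \cite[Chapters VII--VIII]{se}, the Borel cohomology $H^*_\pi(N^2)$ is $H^*(\pi;H^*(N)\otimes H^*(N))$ as an $\bF_2[w]$-module. The coefficient module is a sum of trivial and free modules. The trivial summands contribute free $\bF_2[w]$-modules, and the contribution of the free summands is detected in $H^*(N^2)$. So a class killed by a power of $w$ is determined by its restriction to $H^*(N^2)$.

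The graph $\Gamma=\{(x,bx)\}$ is $\pi$-invariant and misses the diagonal $\Delta$. Duality in the manifold $(N^2-\Delta)/\pi$ and excision give a class in $H^m_\pi(N^2,N^2-\Gamma)$ dual to $\Gamma/\pi$. Its image $u\in H^m_\pi(N^2)$ is killed by a power of $w$, since that manifold is finite-dimensional. The restriction of $u$ to $N^2$ is the Poincar\'e dual $\sum e_i\times b^*e_i'$ of $\Gamma$, where $\{e_i\}$ and $\{e_i'\}$ are dual homogeneous bases of $H^*(N)$. This class is symmetric and $m$ is odd, so it equals $\alpha+\sigma^*\alpha$, where
$$\alpha=\sum_{\deg e_i<k}e_i\times b^*e_i' .$$
The transfer $\trf\alpha\in H^m_\pi(N^2)$ is killed by $w$ and has the same restriction as $u$. Hence $u=\trf\alpha$.

Now let $\pi$ act on $N$ by the free involution $t=ab$. The map $\gamma(x)=(x,tx)$ is equivariant and misses $\Gamma$, so $\gamma^*u=0$ in $H^m(N/t)$. Since $bt=a^{-1}$, we obtain
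$$0=\la\trf\gamma^*\alpha,[N/t]\ra=\la\gamma^*\alpha,[N]\ra=\sum_{\deg e_i<k}\la a^*e_i\cup e_i',[N]\ra=\tau(a,N).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:trace}
Let $G$ act locally linearly on a closed manifold $N$ of dimension $m=2k-1$, with $k>1$. If $H$ acts freely and $b$ has exactly two fixed points, then $\tau(a,N)=0$.
\end{corollary}

\begin{proof}
Delete invariant open disks around the $2p$ singular points. What remains is a free $G$-manifold $N_0$ bounded by two copies of $G\times_KS^{m-1}$. Join them by the cylinder $G\times_K(S^{m-1}\times I)$ to obtain a closed free $G$-manifold $N'$. Since $1<k<m$, the groups $H_i(N,N_0)$ and $H_i(N',N_0)$ vanish for $i\leq k$, except that $H_1(N',N_0)=\bF_2[G/K]$. The trace of $a$ on this module is zero. The exact sequences of the two pairs give $\tau(a,N)=\tau(a,N_0)=\tau(a,N')$, and Lemma \ref{lem:trace} applies to $N'$.
\end{proof}

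\begin{proof}[The proof of Theorem A]
By Lemma \ref{lem:edmonds}, $k$ is odd, so $2k\geq 6$. Choose a continuous function $h\colon X\to\bR$ with $h(ax)=h(x)$ and $h(bx)=-h(x)$. We may take $h=\pm1$ near $X^H$, and take $h$ to be a coordinate in a linear chart near each point of $X^K$. On the orbit manifold of the free part, $h$ is a section of a line bundle. By topological transversality \cite[Essay III, \S1]{ks} (Sard's theorem, for a smooth action), we may change $h$ away from the singular points to make it transverse to $0$.

Then $A=\{h\geq0\}$ is a compact $H$-manifold, $X=A\cup bA$, and $N=A\cap bA=\bd A$ satisfies the hypotheses of Corollary \ref{cor:trace}. The Mayer--Vietoris sequence gives isomorphisms of $H$-modules
$$\widetilde H_i(N)\cong\widetilde H_i(A)\oplus\widetilde H_i(bA)\qquad(i<k).$$
Passing to unreduced homology adds $1$ to each of the three traces, and $b$ conjugates the action of $a$ on $bA$ to the action of $a^{-1}$ on $A$. Hence
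\begin{equation}\label{eq:main}
0=\tau(a,N)=1+\tau(a,A)+\tau(a^{-1},A).
\end{equation}
If $2$ has even order $2j$ modulo $p$, then $a^{-1}=a^{2^j}$. By \eqref{eq:frob}, $\tau(a^{-1},A)=\tau(a,A)$, which contradicts \eqref{eq:main}.
\end{proof}

For $p=7$ there is no such contradiction. A root of $x^3+x+1$ in $\bF_8$ has order $7$ and trace $0$, while its inverse has trace $1$.

\section{The quadratic forms}\label{sec:forms}

Give $\Lambda=\bZ G$ the involution $\bar g=g^{-1}$. By a \emph{form} we mean a finitely generated projective $\Lambda$-module $P$, with a non-singular skew-hermitian pairing $\lambda$ and a function $\mu\colon P\to\Lambda/\{r+\bar r\}$, such that
\begin{gather*}
\mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y),\qquad \mu(rx)=r\mu(x)\bar r,\\
\lambda(x,x)=\mu(x)-\overline{\mu(x)}.
\end{gather*}
We call it \emph{hyperbolic} if $P$ is free on a symplectic basis on which $\mu$ vanishes.

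Let $c(P)$ be the Arf invariant of the form induced by the augmentation $\Lambda\to\bF_2$. The coefficient of $b$ in $\mu$ is a second non-singular quadratic function $\mu_b\colon P/2P\to\bF_2$. Since $bh=h^{-1}b$, each $h\in H$ is self-adjoint for its polar form. Thus $\mu_b$ is non-singular on $e(P/2P)$ for every idempotent $e\in\bF_2H$. We write $c_e(P)$ for the Arf invariant of this restriction.

\begin{lemma}\label{lem:alg}
Suppose that $2$ has odd order modulo $p$. If $c(P)=0$, and $c_e(P)=0$ for all $e$, then $P$ is hyperbolic.
\end{lemma}

\begin{proof}
By Swan's theorem \cite{swan}, $P\otimes\bQ$ and all the $\ell$-adic completions $P\otimes\bZ_\ell$ are free, of the same rank. This rank is even, because $\bF_2\otimes_\Lambda P$ has a non-singular alternating form. Let $P_0$ be the hyperbolic form of that rank.

\smallskip\noindent\emph{Step 1: the rationals and the odd primes.}
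The algebra $\bQ G$, and the semisimple quotient of $\bZ_\ell G$ for odd $\ell$, are products of matrix algebras over fields. On each factor the involution is the adjoint for a symmetric form. Indeed, the simple modules are the trivial and sign representations and the $2$-dimensional representations over the fields generated by $\eta=\zeta+\zeta^{-1}$, where $\zeta^p=1\neq\zeta$, and the latter preserve $x^2+\eta xy+y^2$. By Morita equivalence, our forms over these algebras correspond to symplectic vector spaces, which are classified by dimension. So $P$ becomes hyperbolic over each of them. Moreover, the isometry group $\mathcal U$ of $P_0\otimes\bQ$ is a product of symplectic groups over number fields.

\smallskip\noindent\emph{Step 2: the prime $2$.}
The primitive idempotents of $\bF_2H$ correspond to the orbits of multiplication by $2$ on $\bZ/p$. By hypothesis $-1$ is not a power of $2$ modulo $p$, so each primitive idempotent $e\neq\sum_{h\in H}h$ satisfies $e\bar e=0$. If $E$ is the field $e\bF_2H$, then $(e+\bar e)\bF_2G\cong M_2(E)$. The semisimple quotient of $\bZ_2G$ is the product of $\bF_2$ and these matrix algebras, one for each pair $\{e,\bar e\}$. Over the factor $\bF_2$ our form is hyperbolic, since $c(P)=0$.

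We have $e(\bF_2G)\bar e=Eb$, and the elements $r+\bar r$ of $\bF_2G$ all lie in $\bF_2H$. So for $x\in e(P/2P)$ we can write uniquely
$$\mu(x)=e\mu(x)\bar e=Q(x)\,b,\qquad Q(x)\in E.$$
Since $b\bar z=zb$ for $z\in E$, the function $Q$ is a quadratic form over $E$. The coefficient of $1$ in $z\in E$ is the trace of multiplication by $z$ on $\bF_2H$, which is $\operatorname{Tr}_{E/\bF_2}z$. Hence $\mu_b=\operatorname{Tr}_{E/\bF_2}\circ\,Q$ on $e(P/2P)$. It follows that $Q$ is non-singular, and that $c_e(P)$ is the trace of its Arf invariant. The trace identifies $E/\{z^2+z\}$ with $\bF_2$, so $Q$ has Arf invariant zero and vanishes on an $E$-subspace $I$ of half the dimension. Now $\lambda$ and $\mu$ vanish on $(\bF_2G)I=I\oplus bI$, which is a free $M_2(E)$-submodule of half the rank. So the form is hyperbolic over $M_2(E)$.

\smallskip\noindent\emph{Step 3: lifting.}
Let $\mathfrak r$ be the radical of $\bZ_\ell G$. A form on a free $\bZ_\ell G$-module is given by a matrix $\Psi$, taken modulo the matrices $T+T^*$, with $\Psi-\Psi^*$ invertible. If $\Psi\equiv\Psi_0$ modulo $\mathfrak r^j$, then the change of basis $1+(\Psi_0-\Psi)(\Psi-\Psi^*)^{-1}$ makes the two forms congruent modulo $\mathfrak r^{2j}$. By Steps 1 and 2 and completeness, there is an isometry $g_\ell\colon P_0\otimes\bZ_\ell\to P\otimes\bZ_\ell$, preserving $\lambda$ and $\mu$, for every prime $\ell$.

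\smallskip\noindent\emph{Step 4: a global isometry.}
Identify $P\otimes\bQ$ with $P_0\otimes\bQ$ by Step 1. For almost all odd $\ell$ the two lattices agree, and we take $g_\ell=1$. Then $(g_\ell)$ is a finite adelic point of $\mathcal U$. The strong approximation theorem says that the rational points of a symplectic group over a number field are dense in its finite adelic points \cite[Theorem 7.12]{pr}. So there is a rational $g\in\mathcal U$ such that $g_\ell^{-1}g$ preserves $P_0\otimes\bZ_\ell$ for all $\ell$, and $g_2^{-1}g\equiv1$ modulo $2$. Thus $g$ maps $P_0$ onto $P$ and preserves $\lambda$. Finally,
$$\Lambda/\{r+\bar r\}\cong\bZ^{(p-1)/2}\oplus(\bZ/2)^{p+1}.$$
The integer coordinates of $\mu(x)$ are determined by $\lambda(x,x)$, and the others depend only on $x$ modulo $2$. Since $g\equiv g_2$ modulo $2$, the map $g$ also preserves $\mu$.
\end{proof}

\section{The construction}\label{sec:construction}

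In this section $k\geq3$ is odd. The condition on $p$ is not used until the last proof. Let $V$ be the standard representation of $G$ in $SO(3)$, and let $U=V^{\oplus k}$. A \emph{framing} of a smooth $J$-manifold $Z$, for $J\leq G$, will mean an equivariant isomorphism between $TZ$ and $Z\times U$, after adding trivial bundles with trivial action. A framed $J$-manifold has an invariant orientation.

For $J=H$ or $K$, the subspace $U^J$ has dimension $k$, and $J$ acts freely away from $0$ on its orthogonal complement. Let $B_J$ be the unit disk in this complement. It has dimension $2k$, and a choice of basis for $U^J$ gives it a framing.

\begin{lemma}\label{lem:bord}
There is a compact, $(k-1)$-connected, framed, free $G$-manifold $Y_0$ with
$$\bd Y_0=(G\times_H\bd B_H)\ \sqcup\ (G\times_K\bd B_K)\ \sqcup\ -(G\times_K\bd B_K).$$
\end{lemma}

\begin{proof}
Let $\Omega_*(J)$ denote the bordism groups of closed, framed, free $J$-manifolds. These are the homotopy groups of a Thom spectrum over $BJ$, so there is a spectral sequence $H_i(J;\pi^s_j)\Rightarrow\Omega_{i+j}(J)$. Restriction of the action is the transfer, and $\ind_J^G\res_J^G$ acts on the $E^2$-term for $G$ as multiplication by the index of $J$. Therefore
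$$\ind_K^G\res_K^G-\tfrac{p-1}{2}\,\ind_H^G\res_H^G$$
induces the identity on $E^2$, and is an automorphism of $\Omega_*(G)$. So a class vanishes if its restrictions to $H$ and $K$ vanish.

Consider $G\times_H\bd B_H$. As a $K$-manifold it bounds $G\times_HB_H$, on which $K$ acts freely. As an $H$-manifold it is $\bd B_H\sqcup b\,\bd B_H$. The linear action of $b$ on $U$ identifies the second piece with $\bd B_H$, with its framing changed by $b|_{U^H}=-1$. Since $\dim U^H=k$ is odd, the second piece is the negative of the first. Thus $G\times_H\bd B_H$ represents zero in $\Omega_{2k-1}(G)$.

The other two pieces of the required boundary bound a cylinder. This gives $Y_0$, except for connectivity. Framed surgery in the interior of $Y_0/G$ makes its map to $BG$ $k$-connected \cite[Theorem 1.2]{wall}, and then $Y_0$ is $(k-1)$-connected.
\end{proof}

Fill in the boundary of $Y_0$ with the linear disks. We obtain a closed $(k-1)$-connected manifold $Y$ with a smooth pseudofree action, in which $H$ and $K$ each have two fixed points. Put $P=\pi_k(Y_0)=H_k(Y_0;\bZ)=H_k(Y;\bZ)$.

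\begin{lemma}\label{lem:proj}
The $\Lambda$-module $P$ is projective.
\end{lemma}

\begin{proof}
Let $J=H$ or $K$. Delete from $Y$ an open disk around one point of $Y^J$, and take the cellular chains relative to the other point. This is a finite complex of free $\bZ J$-modules whose only homology is $P$. Hence $P$ is cohomologically trivial over the Sylow subgroups of $G$. It is also $\bZ$-free, so it is projective \cite[VI.8]{brown}.
\end{proof}

The framing represents each element of $P$ by an immersion of $S^k\times D^k$ in $Y_0/G$, unique up to regular homotopy. Intersections and self-intersections define $\lambda$ and $\mu$ on $P$ \cite[Theorems 1.1 and 5.2]{wall}, and $\lambda$ is non-singular by Poincar\'e duality in $Y$. So $P$ is a form. If $x$ is represented by an immersed sphere $S\subset Y_0$ in general position, then $\mu_b(x)$ is the number of $K$-orbits in $S\cap bS$, modulo $2$.

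\begin{lemma}\label{lem:arf}
We have $c_e(P)=0$ for every idempotent $e\in\bF_2H$.
\end{lemma}

\begin{proof}
We extend $c_e$ to a bordism invariant. Coefficients are in $\bF_2$, and the manifolds need not be orientable.

Let $Z$ be a closed $2k$-dimensional $G$-manifold on which $b$ acts freely. For $x\in H^k(Z)$, Steenrod's external square of $x$ lies in $H^{2k}_\pi(Z^2)$. Pull it back along $z\mapsto(z,bz)$ to $H^{2k}(Z/K)$, and evaluate on $[Z/K]$. This defines the Browder--Livesay function $\psi\colon H^k(Z)\to\bF_2$, which satisfies
$$\psi(x+y)=\psi(x)+\psi(y)+\la x\cup b^*y,[Z]\ra .$$
The external square of a Thom class is the Thom class of the product. So if $x$ is dual to an immersed submanifold $S$ in general position, then $\psi(x)$ counts the $K$-orbits in $S\cap bS$. As before, $H$ acts by self-adjoint maps for the polar form, and we let $c_e(Z)$ be the Arf invariant of $\psi$ on $eH^k(Z)$. It is additive under disjoint union, and it vanishes in two cases.

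(i) Suppose that $Z$ bounds a compact $G$-manifold $T$ on which $b$ acts freely. By duality, the image $I$ of $H^k(T)\to H^k(Z)$ is a $G$-invariant subspace equal to its own annihilator. By naturality, $\psi$ vanishes on $I$. So $eI$ is a subspace of $eH^k(Z)$ of half the dimension on which $\psi$ vanishes, and $c_e(Z)=0$.

(ii) Suppose that $Z=G\times_HC=C\sqcup bC$, for a closed $H$-manifold $C$. Then $eH^k(Z)=eH^k(C)\oplus eH^k(bC)$, and $\psi$ vanishes on both summands. Again $c_e(Z)=0$.

Now glue the two copies of $G\times_K\bd B_K$ in $\bd Y_0$ to each other, to obtain a framed free $G$-manifold $Y_1$. Let $Y'=Y_1\cup(G\times_HB_H)$. The involution $b$ acts freely on $Y'$. Since $1<k<2k-1$, we have $H_k(Y')=H_k(Y_0)=P/2P$, and duality identifies $\psi$ with $\mu_b$. Thus $c_e(P)=c_e(Y')$.

Put $M=Y_1/G$, so that $\bd M$ is the lens space $\bd B_H/H$. We claim that $(M,\bd M)\to(BG,BH)$ is zero in unoriented bordism. Such a bordism class is determined by its Stiefel--Whitney numbers \cite[\S17]{cf}. Here $H^*(BG)=\bF_2[w]$ with $\deg w=1$, and $H^*(BG,BH)$ is the ideal generated by $w$. Because of the framing, the Stiefel--Whitney classes of $M$ come from $BG$. So every number is a multiple of
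$$\la w^{2k},[M,\bd M]\ra=\la Sq^1w^{2k-1},[M,\bd M]\ra,$$
which is zero because $M$ is orientable. This proves the claim.

Consequently there is a free $H$-manifold $C_0$ with boundary $\bd B_H$ such that $Y_1\cup(G\times_HC_0)$ bounds a free $G$-manifold. Attach $G\times_H(B_H\times[-1,1])$ to the latter, along a collar of $G\times_H\bd B_H$ in its boundary. The result is a bordism from $Y'$ to $G\times_H(C_0\cup B_H)$ on which $b$ acts freely. By (i) and (ii), $c_e(Y')=0$.
\end{proof}

\begin{proof}[The proof of Theorem B]
We first arrange that $c(P)=0$. There is a compact, stably framed, $(k-1)$-connected $2k$-manifold $F$ with Kervaire invariant one whose boundary is a homotopy sphere \cite[\S8]{km}. For $k=3$ we take $S^3\times S^3$, with its Lie framing, minus a disk. If $c(P)\neq0$, form the equivariant interior connected sum of $Y_0$ with $G\times F$. This adds the summand $\Lambda\otimes H_k(F;\bZ)$ to $P$, and changes $c(P)$ by $1$. It does not change any $c_e(P)$, because $\mu_b$ vanishes on the two halves of the new summand indexed by $H$ and by $bH$, as in (ii) above. We complete $Y$ by coning off the new boundary components, which are permuted freely. The cones are topological disks, and smooth disks if $k=3$.

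By Lemmas \ref{lem:alg} and \ref{lem:arf}, $P$ is now hyperbolic. Let $x_1,\dots,x_r,y_1,\dots,y_r$ be a symplectic basis on which $\mu$ vanishes. Since $k\geq3$, the $x_i$ are represented by disjoint embeddings of $S^k\times D^k$ in the interior of $Y_0/G$ \cite[Chapter 5]{wall}. Do surgery on all their lifts to $Y$. The classes $gx_i$ and $gy_i$, for $g\in G$, form a symplectic basis of $H_k(Y;\bZ)$, so the result is a homotopy sphere \cite[Lemma 7.1]{km}. By the generalized Poincar\'e conjecture it is homeomorphic to $S^{2k}$.

Nothing has changed near the singular set. The action is therefore pseudofree and locally linear, and it preserves the orientation. For $k=3$ it is a smooth action on a smooth homotopy $6$-sphere, which is diffeomorphic to $S^6$ by \cite{km} and the $h$-cobordism theorem.
\end{proof}

\end{document}
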